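\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\title{\textbf{Binomial coefficients and the word problem\\ in quaternionic lattices}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\WP}{\mathrm{WP}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Nrd}{\mathrm{Nrd}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
Bondarenko (2024) proved that the word problem of a Stix--Vdovina lattice $\Gamma_\tau$ is never a finite intersection of context-free languages. He did so by solving the equation $a^ib^jc^kd^l=e$ for every defining relation $abcd=e$ with $ab\neq ba$. We give a short elementary proof of both results. The generators are written as linear skew polynomials, the binomial theorem turns the equation into an identity between binomial coefficients modulo $p$, and Lucas' theorem solves it. Nothing about $\Gamma_\tau$ is used beyond its definition.

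\vspace{0.2cm}\textit{2020 Mathematics Subject Classification}: 20F10, 68Q45, 20F65, 11R52
\end{abstract}

\section{Introduction}

The finitely generated groups with context-free word problem are the virtually free ones, by the work of Muller--Schupp \cite{MS} and Dunwoody \cite{Dunwoody}. A larger class is formed by the \textit{poly-context-free} groups, whose word problem is a finite intersection of context-free languages. Brough \cite{Brough} showed that this class contains every finitely generated group that virtually embeds in a finite direct product of free groups, and conjectured that it contains nothing else.

A natural test for the conjecture is the family of quaternionic lattices $\Gamma_\tau$ of Stix and Vdovina \cite{SV}, each of which acts simply transitively on the vertices of a product of two $(q+1)$-regular trees. Bondarenko \cite{Bondarenko} settled this case, and the purpose of this note is to simplify his proof.

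\begin{theorem}[Bondarenko]\label{thm:main}
For every odd prime power $q$ and every $\tau\in\bF_q\setminus\{0,1\}$, the group $\Gamma_\tau$ is not poly-context-free.
\end{theorem}

In \cite{Bondarenko} this is deduced from an exact description of the relations $a^ib^jc^kd^l=e$ between suitable generators, which we also reprove in full (Theorem~\ref{thm:exact}). The original argument starts from the presentation and the normal forms of $\Gamma_\tau$ found in \cite{SV}. It constructs endomorphisms that raise the generators to powers, extending an observation of Bondarenko and Kivva \cite{BK}, and obtains anti-tori from results of Rattaggi \cite{Rattaggi}. It then studies orbit lengths for the actions of two free subgroups on each other, and finishes by a descent on the exponents.

We replace all of these steps by one multiplication. Written in the form $a^ib^j=d^{-l}c^{-k}$, the relation lifts to an equality of skew polynomials (Lemma~\ref{lem:lift}), and the difference of its two sides factors (formula~\eqref{eq:key}). The exponents are then read off from Pascal's triangle modulo $p$ (Lemma~\ref{lem:binom}).

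Several ingredients are borrowed. The test by semilinear sets is that of \cite{Brough}. The choice of the equation, and the use of $p$th powers of quaternions to produce its solutions, are due to Bondarenko. Generators of the form $1+\zeta X$ come from Rungtanapirom, Stix and Vdovina \cite[Section~2]{RSV}. Removing scalar factors by passing to primitive quaternions is a classical device, familiar for example from \cite{LPS}.

The action on the product of trees makes $\Gamma_\tau$ quasi-isometric to the poly-context-free group $F_2\times F_2$, so Theorem~\ref{thm:main} has the following consequence, noted in \cite{Bondarenko}.

\begin{corollary}
Being poly-context-free is not a quasi-isometry invariant of groups.
\end{corollary}

\section{Semilinear sets and the word problem}\label{sect:semilinear}

Put $\mathbb{N}_0=\{0,1,2,\ldots\}$. A subset of $\mathbb{N}_0^4$ is \textit{semilinear} if it is a finite union of sets of the form $v_0+\mathbb{N}_0v_1+\cdots+\mathbb{N}_0v_r$ with $v_i\in\mathbb{N}_0^4$. In particular, an infinite semilinear set contains an infinite arithmetic progression. We use two classical theorems. The vectors of letter counts of the words in a context-free language form a semilinear set \cite{Parikh}, and a finite intersection of semilinear sets is semilinear \cite{GS}.

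Let $G$ be a group with a finite symmetric generating set $\Sigma$, and let $\WP\subseteq\Sigma^*$ be the language of words that represent the identity $e$. For $a,b,c,d\in G$ put
\[
P(a,b,c,d)=\{(i,j,k,l)\in\mathbb{N}_0^4 : a^ib^jc^kd^l=e\}.
\]
\textit{If $\WP$ is poly-context-free, then $P(a,b,c,d)$ is semilinear.} Indeed, let $\WP=L_1\cap\cdots\cap L_n$ with each $L_r$ context-free, and let $h$ be a monoid homomorphism sending four distinct letters $x_1,\ldots,x_4$ to words that represent $a,b,c,d$. Inverse homomorphisms and intersections with regular languages preserve context-freeness, so each language $h^{-1}(L_r)\cap x_1^*x_2^*x_3^*x_4^*$ has a semilinear set of letter counts. The intersection of these sets is $P(a,b,c,d)$.

\section{An example in characteristic $3$}

This section only illustrates the method; the proof in Section~\ref{sect:general} does not depend on it.

Let $\bF_9=\bF_3[Z]$ with $Z^2=-1$, and consider polynomials over $\bF_9$ in a variable $X$ with $XZ=-ZX$. One of the defining relations of the lattice with $q=3$ is the case $n=1$ of
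\[
(1+X)^n\,\bigl(1+(1+Z)X\bigr)^n=\bigl(1-(1+Z)X\bigr)^n\,(1-ZX)^n.
\]
Put $s=X^2$ and write $(1+X)^n=U(s)+V(s)X$. The two sides differ by
\[
\bigl(V(s)U(-s)-U(s)V(-s)\bigr)(1+Z)X.
\]
Since $U$ and $V$ turn out to be coprime, the difference vanishes exactly when both are even functions of $s$, that is, when all exponents in $(1+X)^n$ are $0$ or $1$ modulo $4$. This fails for $(1+X)^3=1+X^3$ and for $(1+X)^{10}=1+X+X^9+X^{10}$, but it holds for $(1+X)^9=1+X^9$. We will see that the positive solutions are $n=1,9,81,\ldots$

\section{The lattices $\Gamma_\tau$}\label{sect:general}

We recall the definition from \cite{SV}. Let $p$ be an odd prime, $q$ a power of $p$, and $K=\bF_q(t)$. Take $\tau\in\bF_q\setminus\{0,1\}$ and a non-square $\varepsilon\in\bF_q$ (called $c$ in \cite{SV,Bondarenko}). Let $D$ be the quaternion algebra over $K$ generated by $Z$ and $F$ with
\[
Z^2=\varepsilon,\qquad F^2=t(t-1),\qquad ZF=-FZ.
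\]
The subfield $E=\bF_q[Z]$ has $q^2$ elements. We write $\bar\zeta=\zeta^q$ and $N(\zeta)=\zeta\bar\zeta$ for $\zeta\in E$; the norm $N$ takes each value in $\bF_q^*$ exactly $q+1$ times. Put
\[
\alpha=-\varepsilon,\qquad \beta=\frac{\varepsilon\tau}{1-\tau},\qquad \rho=\frac{\beta}{\alpha}=\frac{\tau}{\tau-1}\neq 0,1.
\]
Let $A$ and $B$ be the sets of classes in $D^*/K^*$ of the elements $\varepsilon t+\zeta FZ$ with $N(\zeta)=\alpha$ and $N(\zeta)=\beta$, respectively. Then $\Gamma_\tau$ is the subgroup generated by $A\cup B$.

It is convenient to change variables. Put
\[
X=\frac{FZ}{\varepsilon t},\qquad s=X^2=\frac{1-t}{\varepsilon t},\qquad g_\zeta=1+\zeta X\quad(\zeta\in E).
\]
Then $K=\bF_q(s)$, the elements $1,Z,X,ZX$ form a $K$-basis of $D$, and $X\zeta=\bar\zeta X$. The $\bF_q[s]$-span of this basis is a ring $R$, and each element of $R$ is uniquely a polynomial $\sum\zeta_rX^r$ with $\zeta_r\in E$. The element $g_\zeta$ has the same class as $\varepsilon t+\zeta FZ$, and
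\begin{equation}\label{eq:product}
g_\xi g_\eta=1+(\xi+\eta)X+\xi\bar\eta\, s.
\end{equation}
In particular, the reduced norm of $D$, which is multiplicative, takes the value
\begin{equation}\label{eq:norm}
\Nrd(g_\zeta)=g_\zeta g_{-\zeta}=1-N(\zeta)s.
\end{equation}
Thus $g_\zeta$ and $g_{-\zeta}$ represent mutually inverse elements, and $A=A^{-1}$, $B=B^{-1}$.

\begin{definition}
An element of $R$ is \textit{normalized} if its constant term is $1$ and its four coordinates have no common irreducible factor in $\bF_q[s]$.
\end{definition}

\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item A class in $D^*/K^*$ contains at most one normalized element.
\item If $N(\xi)\neq N(\eta)$, then $g_\xi^ig_\eta^j$ is normalized for all $i,j\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $g$ and $fg$ are normalized, where $f\in K^*$ is a fraction in lowest terms. Its denominator divides the coordinates of $g$, and its numerator divides those of $fg$. Hence $f\in\bF_q^*$, and the constant terms give $f=1$.

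For the second item, the constant term is clearly $1$, so we must show that $g_\xi^ig_\eta^j$ is non-zero in $R/\pi R$ for every irreducible $\pi\in\bF_q[s]$. By \eqref{eq:norm} we have $g_\zeta(2-g_\zeta)=1-N(\zeta)s$. If $\pi$ does not divide $1-N(\zeta)s$, then $g_\zeta$ is a unit modulo $\pi$. If it does, then $g_\zeta^2\equiv2g_\zeta$, and so $g_\zeta^n\equiv2^{n-1}g_\zeta\not\equiv0$ for $n\geq1$. In either case no power of $g_\zeta$ vanishes modulo $\pi$. As $1-N(\xi)s$ and $1-N(\eta)s$ are coprime, one of the two non-zero factors $g_\xi^i$, $g_\eta^j$ is a unit modulo $\pi$, and their product is non-zero.
\end{proof}

\begin{definition}
Let $k_\tau$ be the multiplicative order of $p$ modulo $2\operatorname{ord}(\rho)$, where $\operatorname{ord}(\rho)$ is the order of $\rho$ in $\bF_q^*$.
\end{definition}

In other words, $\rho^{(p^\nu-1)/2}=1$ if and only if $k_\tau$ divides $\nu$, so this is the number $k_\tau$ of \cite{Bondarenko}.

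\begin{lemma}\label{lem:binom}
Integers $n,m\geq0$ satisfy
\begin{equation}\label{eq:binom}
\binom nr=\binom mr\rho^{\lfloor r/2\rfloor}\quad\mbox{in $\bF_q$ for all $r\geq0$}
\end{equation}
if and only if $n=m$ and this number is $0$ or one of $1,p^{k_\tau},p^{2k_\tau},\ldots$
\end{lemma}
\begin{proof}
If $n\neq m$, then \eqref{eq:binom} fails at $r=\max(n,m)$. If $n=m$, it says that $\rho^{\lfloor r/2\rfloor}=1$ whenever $p\nmid\binom nr$. By Lucas' theorem, $p\nmid\binom nr$ exactly when no base-$p$ digit of $r$ exceeds the corresponding digit of $n$. So the condition holds for $n=0$, and for $n=p^\nu$ it reads $\rho^{(p^\nu-1)/2}=1$, that is, $k_\tau\mid\nu$.

Any other $n$ has digit sum at least $2$. Then there are $u,v\in\{1,p,p^2,\ldots\}$, possibly equal, such that $p$ divides none of $\binom nu$, $\binom nv$, $\binom n{u+v}$. Since $u$ and $v$ are odd, the condition would give
\[
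1=\rho^{(u+v)/2}=\rho^{(u-1)/2}\cdot\rho^{(v-1)/2}\cdot\rho=\rho,
\]
which is false.
\end{proof}

We can now recover the description of relations obtained in \cite[Section~4]{Bondarenko}.

\begin{theorem}[Bondarenko]\label{thm:exact}
If $a,c\in A$ and $b,d\in B$ satisfy $abcd=e$ and $ab\neq ba$, then
\[
P(a,b,c,d)=\{(n,n,n,n) : n=0,1,p^{k_\tau},p^{2k_\tau},\ldots\}.
\]
\end{theorem}
\begin{proof}
Represent $a,b,d^{-1},c^{-1}$ by $g_\xi,g_\eta,g_\lambda,g_\mu$, where $N(\xi)=N(\mu)=\alpha$ and $N(\eta)=N(\lambda)=\beta$. By Lemma~\ref{lem:lift}, the relation $a^ib^jc^kd^l=e$ is equivalent to the equality
\begin{equation}\label{eq:lifted}
g_\xi^ig_\eta^j=g_\lambda^lg_\mu^k\quad\mbox{in $R$}.
\end{equation}
It holds when all exponents are $1$, so \eqref{eq:product} gives
\begin{equation}\label{eq:square}
\xi+\eta=\lambda+\mu,\qquad \xi\bar\eta=\lambda\bar\mu.
\end{equation}
Here $\xi\neq\mu$, for otherwise also $\eta=\lambda$, and $ab=ba$.

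Taking reduced norms in \eqref{eq:lifted} gives $(1-\alpha s)^i(1-\beta s)^j=(1-\alpha s)^k(1-\beta s)^l$. Hence it is enough to consider $i=k=n$ and $j=l=m$. Since $(\zeta X)^2=N(\zeta)s$, the binomial theorem gives
\[
g_\xi^n=U_1+V_1\xi X,\quad g_\mu^n=U_1+V_1\mu X,\quad
g_\eta^m=U_2+V_2\eta X,\quad g_\lambda^m=U_2+V_2\lambda X,
\]
with the central coefficients
\begin{align*}
U_1&=\sum_{r\geq0}\binom n{2r}(\alpha s)^r, & V_1&=\sum_{r\geq0}\binom n{2r+1}(\alpha s)^r,\\
U_2&=\sum_{r\geq0}\binom m{2r}(\beta s)^r, & V_2&=\sum_{r\geq0}\binom m{2r+1}(\beta s)^r.
\end{align*}
We multiply out and use \eqref{eq:square}:
\begin{align}
g_\xi^ng_\eta^m-g_\lambda^mg_\mu^n
&=V_1V_2(\xi\bar\eta-\lambda\bar\mu)s+V_1U_2(\xi-\mu)X+U_1V_2(\eta-\lambda)X\notag\\
&=(V_1U_2-U_1V_2)(\xi-\mu)X.\label{eq:key}
\end{align}
So \eqref{eq:lifted} holds if and only if $V_1/U_1=V_2/U_2$. Because $g_\xi^n$ and $g_\eta^m$ are normalized, both fractions are in lowest terms and both denominators have constant term $1$. The fractions are therefore equal if and only if $U_1=U_2$ and $V_1=V_2$. Coefficient by coefficient, this is condition \eqref{eq:binom}, and Lemma~\ref{lem:binom} completes the proof.
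\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set in Theorem~\ref{thm:exact} is infinite, and it contains no infinite arithmetic progression because its gaps tend to infinity. So it is not semilinear. By Section~\ref{sect:semilinear}, it remains to find one quadruple $a,b,c,d$ to which that theorem applies.

Fix $\xi$ of norm $\alpha$. Among the $q+1\geq4$ elements $\eta$ of norm $\beta$, at most two satisfy $\xi\bar\eta=\eta\bar\xi$, since this forces $(\xi\bar\eta)^2=\alpha\beta$. Choose any other $\eta$. By \eqref{eq:product} and Lemma~\ref{lem:lift}, the classes $a,b$ of $g_\xi,g_\eta$ do not commute. We have $\xi+\eta\neq0$, as the norms differ, and following \cite{SV} we put
\[
\omega=\frac{\xi+\eta}{\bar\xi+\bar\eta},\qquad \mu=\omega\bar\xi,\qquad \lambda=\omega\bar\eta.
\]
Since $N(\omega)=1$, we get $N(\mu)=\alpha$, $N(\lambda)=\beta$ and the equations \eqref{eq:square}. Hence $g_\xi g_\eta=g_\lambda g_\mu$, and the classes $c\in A$, $d\in B$ of $g_{-\mu},g_{-\lambda}$ satisfy $abcd=e$.
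\end{proof}

\end{document}
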